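\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}
\usepackage{enumerate}
\usepackage[colorlinks, hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\least}{\operatorname{least}}
\newcommand{\short}{\operatorname{short}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\ld}{\mathtt{d}}
\newcommand{\lee}{\mathtt{e}}

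\title{Normal forms in small overlap monoids in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm whose input is a monoid presentation of size $N$ satisfying the small overlap condition $C(4)$, together with a word $w$, and whose output is the lexicographic normal form $\min w$ of $w$. It takes $O(N+|w|+|\min w|)$ time and $O(N)$ words of working memory. The implied constants are absolute, and so the running time is optimal. Two methods were known previously. That of Kambites is linear in $|w|$, but uses a transducer whose size is exponential in the length of the relation words. That of Mitchell and Tsalakou is quadratic in $|w|$.

We also compute short-lex normal forms in $O(N+|w|)$ time, and solve the uniform word problem for words $u$ and $v$ in $O(N+|u|+|v|)$ time; the best previous bound was $O(N\min\{|u|,|v|\})$. All three time bounds hold under a condition that is weaker than $C(4)$ and does not even imply $C(3)$. They follow from an explicit description of all the words that represent a given element.
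\end{abstract}

\section{Introduction}

In this paper we show that normal forms in small overlap monoids can be computed in time linear in the size of the input and output, even when the presentation is part of the input. A method for computing normal forms solves the word problem, and so, by the theorems of Markov~\cite{markov} and Post~\cite{post}, no such method exists for finitely presented monoids in general. Small overlap conditions single out a large class of presentations for which the problem is tractable.

A \textit{relation word} of a presentation $\PP=\langle A\mid R\rangle$ is one side of a relation in $R$, and a \textit{piece} is a word that occurs in at least two places in the relation words. The presentation satisfies $C(n)$ if no relation word is a product of fewer than $n$ pieces. For example, the non-empty pieces of $\langle \la,\lb,\lc,\ld\mid \la\lb^3\la=\lc\ld\lc\rangle$ are $\la$, $\lb$, $\lb^2$, and $\lc$, and this presentation satisfies $C(4)$. These conditions are due to Remmers~\cite{remmers}, who solved the word problem for $C(3)$ presentations; see also~\cite[Chapter 5]{higgins}. Kambites~\cite{generic} proved that $C(4)$ holds for almost all presentations with a given number of generators and relations.

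Write $N$ for the size of $\PP$, write $\delta$ for the greatest length of a relation word, and write $\min w$ for the lexicographically least word equivalent to $w$. For a fixed $C(4)$ presentation, Kambites solved the word problem in linear time~\cite{overlaps1, note}, and proved that $\min w$ can be computed in $O(|w|)$ time~\cite{overlaps2}. The second result rests on a transducer which, as explained in~\cite[Section 4]{MT}, has more than $|A|^{6\delta}$ states. Mitchell and Tsalakou~\cite{MT} gave an algorithm that avoids the transducer, at the price of taking $O(|w|^2)$ time, again for a fixed presentation. They also reduced the time for the \textit{uniform word problem}, in which $\PP$ is part of the input, from the $O(N^2\min\{|u|,|v|\})$ of~\cite{overlaps1} to $O(N\min\{|u|,|v|\})$. We know of no later improvement to these bounds.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
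 & condition & lexicographic normal form & uniform word problem\\ \hline
\cite{overlaps1, overlaps2, note} & $C(4)$ & $O(|w|)$ for fixed $\PP$ & $O(N^2\min\{|u|,|v|\})$\\
\cite{MT} & $C(4)$ & $O(|w|^2)$ for fixed $\PP$ & $O(N\min\{|u|,|v|\})$\\
this paper & $C^-(4)$ & $O(N+|w|+|\min w|)$ & $O(N+|u|+|v|)$
\end{tabular}
\caption{Time bounds. The condition $C^-(4)$ is strictly weaker than $C(4)$.}
\label{table}
\end{table}

Our main result, Theorem~\ref{thm-main}, is that $\min w$ can be computed from $\PP$ and $w$ in $O(N+|w|+|\min w|)$ time, with an absolute implied constant. This includes the time needed to check the hypothesis on $\PP$. The hypothesis is a weakening of $C(4)$, which we call $C^-(4)$, in which two of the three pieces in a forbidden factorisation are required to be both a prefix and a suffix of relation words. Under the same hypothesis we solve the uniform word problem in $O(N+|u|+|v|)$ time, and within the bound of~\cite{MT} when $|u|$ and $|v|$ are far apart (Theorem~\ref{thm-wp}). We also find the short-lex normal form of $w$, and hence a shortest word equivalent to $w$, in $O(N+|w|)$ time (Theorem~\ref{thm-shortlex}). See Table~\ref{table} for a comparison. For $C(4)$ presentations, $\min w$ can be found in optimal time and $O(N)$ working memory simultaneously (Theorem~\ref{thm-space}). We make no claim about arbitrary $C(3)$ presentations, and we do not report on an implementation.

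The algorithm of~\cite{MT} may solve an instance of the word problem for each relation that it applies. Ours does no trial rewriting. It uses the fact that the words equivalent to $w$ correspond exactly to sequences of relation words in which each term is constrained only by its two neighbours (Theorem~\ref{thm-frame}). Several ingredients come from earlier work. The factorisation of a relation word as $XYZ$ is adapted from~\cite{overlaps1}, and our links are local counterparts of the active words and possible prefixes used there. Our special placements correspond to the special middle words of~\cite[Section 6.3]{MT}, where it is shown that these distinguish between equivalent words; we determine which sequences of them occur. Suffix trees were first used to find pieces in~\cite[Section 3]{MT}. Making one pass in each direction is a familiar way of evaluating a rational function~\cite{elgot}. Our proofs do not depend on the results of these papers.

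Section~\ref{sec-prereq} fixes notation and defines $C^-(4)$. In Section~\ref{sec-frames} we describe the words equivalent to a given word. In Section~\ref{sec-wp} we compute this description in linear time, and solve the uniform word problem. Section~\ref{sec-nf} contains the normal form algorithm, the proof that it is correct, and its time and space complexity. Short-lex normal forms are treated in Section~\ref{sec-shortlex}.

\section{Prerequisites}\label{sec-prereq}

Throughout, $\PP=\langle A\mid R\rangle$ is a finite monoid presentation with $R\neq\varnothing$, and $A$ is identified with the ordered set $\{0,\ldots,|A|-1\}$. The \textit{size} of $\PP$ is
\[
N=|A|+\sum_{(U,V)\in R}(|U|+|V|).
\]
We write $u\equiv v$, and call $u$ and $v$ \textit{equivalent}, if they represent the same element of the monoid. The empty word is $\eps$. The positions of a word $w$ are numbered from $0$, the letter in position $p$ is $w[p]$, and $w[p,q)=w[p]\cdots w[q-1]$. In the \textit{lexicographic order}, $u<v$ if $u$ is a proper prefix of $v$, or if $u$ has the smaller letter in the first position where they differ. The \textit{short-lex order} compares words first by length and then lexicographically.

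The distinct relation words are the vertices of a graph with edge set $R$. Its connected components are the \textit{complement classes}, and any two words in the same class, equal or not, are \textit{complements} of each other. The classes may be of any size. An \textit{occurrence} of a word $t$ is a pair $(W,j)$ such that $W$ is a relation word and $W[j,j+|t|)=t$. A \textit{piece} is a word that is empty or has at least two occurrences. This is the definition used in~\cite{note, MT}. Every factor of a piece is a piece.

\begin{de}
An \textit{overlap} is a piece that is both a prefix of some relation word and a suffix of some relation word. In particular, $\eps$ is an overlap. We say that $\PP$ satisfies $C^-(4)$ if no relation word has the form $atb$, where $a$ and $b$ are overlaps and $t$ is a piece.
\end{de}

Clearly $C(4)$ implies $C^-(4)$. Note that a proper prefix of a relation word that is also a suffix of a relation word has two occurrences, and so is an overlap.

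For a relation word $W$, let $X_W$ be the longest prefix of $W$ that is an overlap, and let $Z_W$ be the longest suffix of $W$ that is an overlap. These may be shorter than the words with the same names in~\cite{overlaps1, MT}.

\begin{lemma}\label{lem-core}
The presentation $\PP$ satisfies $C^-(4)$ if and only if every relation word $W$ has the form $X_WY_WZ_W$, where $Y_W$ is not a piece.
\end{lemma}
\begin{proof}
Suppose that $C^-(4)$ holds. If $|X_W|+|Z_W|\geq|W|$, then $W=X_Wt$ for a suffix $t$ of $Z_W$, and this is forbidden. So $W=X_WY_WZ_W$ for some word $Y_W$, which cannot be a piece. Conversely, if $W=atb$ for overlaps $a$ and $b$, then $|a|\leq|X_W|$ and $|b|\leq|Z_W|$. Hence $Y_W$ is a factor of $t$, and $t$ is not a piece.
\end{proof}

We call $Y_W$ the \textit{core} of $W$. It is non-empty and has exactly one occurrence.

\begin{ex}
The non-empty pieces of $\langle \la,\lb,\lc\mid \la\lb\lc\la=\la\lb\la\lc^2\la\rangle$ are $\la$, $\lb$, $\lc$, $\la\lb$, and $\lc\la$, and only the first is an overlap. The cores $\lb\lc$ and $\lb\la\lc^2$ are not pieces, and so $C^-(4)$ holds. But $\la\lb\lc\la$ is a product of two pieces, and so $C(3)$ fails.

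The definition cannot be relaxed further by requiring $t$ to be an overlap too. In
\[
\langle \la,\lb,\lc,\ld,\lee\mid \lb\lc=\la\lb\ld,\ \ld\lee=\lc\lee\rangle
\]
the non-empty overlaps are $\lc$ and $\ld$, so no relation word is a product of overlaps, and $C(2)$ holds as well. However, $\lb\lc\lee\equiv\la^n\lb\lc\lee$ for all $n$, and every word equivalent to $\lb\lc\lee$ contains $\lb$. So if $\la$ is the least letter, then $\lb\lc\lee$ has no lexicographic normal form.
\end{ex}

We work in the RAM model, with machine words of logarithmic length, and input words stored as arrays of known length. We use three standard tools. In the first two, the letters are integers less than $m$, and $n$ is the total length of the words.
\begin{enumerate}[\rm (T1)]
\item A list of non-empty words can be sorted lexicographically in $O(m+n)$ time by radix sort~\cite[Section 3.2]{AHU}.
\item The generalized suffix tree of a list of words, each followed by its own end marker, can be built in $O(m+n)$ time and space~\cite{farach}. It has a leaf $(W,j)$ for the suffix starting in position $j$ of each word $W$. The \textit{depth} of a node is the length of the word labelling the path to it from the root.
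\item After linear time preprocessing of an array, the least entry in any given range can be found in constant time~\cite{BFC}.
\end{enumerate}

From now on we assume that $\PP$ satisfies $C^-(4)$, except when describing how to test this.

\section{The words equivalent to a given word}\label{sec-frames}

In this section we describe the equivalence class of an arbitrary word. Apart from the lexicographic order, every definition below is unchanged when all words are reversed and left and right are interchanged. This is the symmetry referred to in the proofs.

\subsection{Placements}

A placement is a way of laying a relation word over $w$ so that at least its core matches. The rest of it may disagree with $w$, or extend beyond the ends of $w$.

\begin{de}
Let $c=(W_c,s(c))$, where $W_c=XYZ$ is a relation word factorised as in Lemma~\ref{lem-core} and $s(c)\in\mathbb{Z}$. Put
\[
y(c)=s(c)+|X|,\qquad z(c)=s(c)+|XY|,\qquad e(c)=s(c)+|XYZ|.
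\]
We say that $c$ \textit{agrees} with a word $w$ on an interval $I$ if $I\subseteq[s(c),e(c))\cap[0,|w|)$ and $w[p]=W_c[p-s(c)]$ for all $p\in I$. We call $c$ a \textit{placement} in $w$ if it agrees with $w$ on $[y(c),z(c))$. In this case $[l(c),r(c))$ denotes the largest interval containing $[y(c),z(c))$ on which $c$ agrees with $w$. A placement $c$ is \textit{left complete} if $l(c)=s(c)$, and \textit{right complete} if $r(c)=e(c)$.
\end{de}

The placements that are both left and right complete are just the appearances of relation words as factors of $w$.

\begin{lemma}\label{lem-place}
Let $c$ and $d$ be distinct placements in $w$.
\begin{enumerate}[\rm (i)]
\item If $c$ and $d$ both agree with $w$ on $[p,q)$, then $w[p,q)$ is a piece. In particular, $c$ does not agree with $w$ on $[y(d),z(d))$.
\item We have $y(c)\neq y(d)$. If $y(c)<y(d)$, then $y(c)<l(d)$ and $z(c)\leq r(c)<z(d)$.
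\end{enumerate}
\end{lemma}
\begin{proof}
(i) The pairs $(W_c,p-s(c))$ and $(W_d,p-s(d))$ are distinct occurrences of $w[p,q)$, and cores are not pieces.

(ii) If $y(c)=y(d)$, then one of $[y(c),z(c))$ and $[y(d),z(d))$ contains the other, contradicting (i). Suppose that $y(c)<y(d)$. If $r(c)\geq z(d)$, then $c$ agrees with $w$ on $[y(d),z(d))$. So $z(c)\leq r(c)<z(d)$. If $l(d)\leq y(c)$, then it follows that $d$ agrees with $w$ on $[y(c),z(c))$, again contradicting (i).
\end{proof}

Thus there are at most $|w|$ placements in $w$. We order them by writing $c<d$ when $y(c)<y(d)$, or equivalently when $z(c)<z(d)$.

The next definition records when the missing end of one placement could be supplied by rewriting a neighbour.

\begin{de}
Let $c<d$ be placements in $w$ such that $h=e(c)-s(d)$ is positive. We write
\begin{itemize}
\item $c\rhd d$ if $c$ is right complete, $l(d)\leq e(c)\leq y(d)$, and the prefix of $W_d$ of length $h$ is a suffix of a complement of $W_c$;
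\item $c\lhd d$ if $d$ is left complete, $z(c)\leq s(d)\leq r(c)$, and the suffix of $W_c$ of length $h$ is a prefix of a complement of $W_d$.
\end{itemize}
These relations are called \textit{links}. A placement $d$ is \textit{left supported} if there is a chain $d_0\rhd d_1\rhd\cdots\rhd d_m=d$, with $m\geq0$, in which $d_0$ is left complete. It is \textit{right supported} if there is a chain $d=d_m\lhd\cdots\lhd d_1\lhd d_0$, with $m\geq 0$, in which $d_0$ is right complete. It is \textit{special} if it is both left and right supported.
\end{de}

In either kind of link, the word of length $h$ is a proper prefix or suffix of a relation word, and so it is an overlap.

\begin{lemma}\label{lem-link}
Let $c<d$ be placements in $w$.
\begin{enumerate}[\rm (i)]
\item If $c\rhd d$, then $d$ is the first placement with $y(d)\geq e(c)$. If $c\lhd d$, then $c$ is the last placement with $z(c)\leq s(d)$.
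\item If $c$ is right complete, $d$ is left complete, and $s(d)<e(c)$, then $c\rhd d$ and $c\lhd d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $c\rhd d$ and $d'<d$, then $y(d')<l(d)\leq e(c)$ by Lemma~\ref{lem-place}(ii). The second statement is symmetric.

(ii) By Lemma~\ref{lem-place}(ii), $y(c)<s(d)$ and $e(c)<z(d)$. So both placements agree with $w$ on $[s(d),e(c))$. Therefore $w[s(d),e(c))$ is a piece, a suffix of $W_c$, and a prefix of $W_d$. Being an overlap, it is no longer than $X_{W_d}$ or $Z_{W_c}$. Hence $e(c)\leq y(d)$ and $z(c)\leq s(d)$, and both links hold.
\end{proof}

\subsection{Frames}

\begin{de}
A \textit{frame} of length $k\geq0$ consists of complement classes $C_1,\ldots,C_k$, words $g_0,\ldots,g_k$, and overlaps $a_1,\ldots,a_{k-1}$ such that, for $1\leq i<k$:
\begin{enumerate}[\rm (i)]
\item $a_i$ is a suffix of some word in $C_i$ and a prefix of some word in $C_{i+1}$;
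\item at least one of $a_i$ and $g_i$ is empty.
\end{enumerate}
We put $a_0=a_k=\eps$. A \textit{selection} is a tuple $\sigma=(W_1,\ldots,W_k)\in C_1\times\cdots\times C_k$ such that
\begin{equation}\label{eq-select}
\text{$a_i$ is a suffix of $W_i$, or $a_i$ is a prefix of $W_{i+1}$,}
\end{equation}
for $1\leq i<k$. The word $\word(\sigma)$ is obtained from $g_0W_1g_1\cdots W_kg_k$ by deleting, for each such $i$, one copy of $a_i$, either from the end of $W_i$ or from the start of $W_{i+1}$. We say that $\sigma$, and also the frame, \textit{spells} $\word(\sigma)$.
\end{de}

Since the $a_i$ are overlaps, only letters of $X_{W_i}$ and $Z_{W_i}$ are deleted from $W_i$. So the deletions do not interfere with one another, and the cores survive. If both copies of a non-empty $a_i$ are present, then they are adjacent by (ii), and it does not matter which is deleted.

Given a selection $\sigma$, define
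\begin{equation}\label{eq-pos}
s_1=|g_0|,\qquad e_i=s_i+|W_i|,\qquad s_{i+1}=e_i+|g_i|-|a_i|\quad(1\leq i<k).
\end{equation}
If the letter $W_i[j]$ is not deleted, then it is in position $s_i+j$ of $\word(\sigma)$. Hence the pairs $c_i=(W_i,s_i)$ are placements in $\word(\sigma)$, and $c_1<\cdots<c_k$. We call them the \textit{placements of $\sigma$}. In particular, $k\leq|\word(\sigma)|$.

A frame $F$ is \textit{maximal} if no longer frame spells all of the words that $F$ spells. Every word $w$ is spelt by the frame of length $0$ with $g_0=w$, and by no frame of length greater than $|w|$. A longest frame spelling $w$ is maximal, and so every word is spelt by some maximal frame.

We order the selections of a frame by comparing lexicographically the first entries in which they differ. The rest of this section is devoted to the following theorem.

\begin{thm}\label{thm-frame}
Let $w\in A^*$.
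\begin{enumerate}[\rm (i)]
\item Exactly one maximal frame $F(w)$ spells $w$. The placements of the selection that spells $w$ are precisely the special placements in $w$.
\item The map $\sigma\mapsto\word(\sigma)$ is an order-preserving bijection from the selections of $F(w)$ to the words equivalent to $w$, ordered lexicographically.
\item If $u\in A^*$, then $u\equiv w$ if and only if $F(u)=F(w)$.
\end{enumerate}
\end{thm}

In the next four lemmas, $F$ is a frame, $\sigma=(W_1,\ldots,W_k)$ is a selection of $F$, and $c_1,\ldots,c_k$ are the placements of $\sigma$ in $w=\word(\sigma)$.

\begin{lemma}\label{lem-complete}
For $1\leq i<k$, the placement $c_{i+1}$ is left complete if and only if $a_i$ is a suffix of $W_i$, and $c_i$ is right complete if and only if $a_i$ is a prefix of $W_{i+1}$. Moreover, $c_1,\ldots,c_k$ are special.
\end{lemma}
\begin{proof}
If $a_i$ is a suffix of $W_i$, then it can be deleted from $W_i$, and so $c_{i+1}$ is left complete. Suppose that it is not a suffix of $W_i$. Then $a_i\neq\eps$, $g_i=\eps$, and $a_i$ is deleted from the start of $W_{i+1}$. So $c_i$ is right complete, $e_i-s_{i+1}=|a_i|$, and $l(c_{i+1})\leq e_i\leq y(c_{i+1})$. Since $a_i$ is a suffix of a word in $C_i$, we have $c_i\rhd c_{i+1}$. If $c_{i+1}$ were left complete, then $s_{i+1}>y(c_i)$ by Lemma~\ref{lem-place}(ii). Both placements would then agree with $w$ on $[s_{i+1},e_i)$, making $a_i$ a suffix of $W_i$. So $c_{i+1}$ is not left complete.

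This proves the first equivalence. It also shows that either $c_{i+1}$ is left complete or $c_i\rhd c_{i+1}$. Since $c_1$ is left complete, every $c_i$ is left supported. The remaining claims follow by symmetry.
\end{proof}

We call an index $i$ \textit{free} in $\sigma$ if
\begin{enumerate}[\rm (a)]
\item $i=1$, or $a_{i-1}$ is a suffix of $W_{i-1}$; and
\item $i=k$, or $a_i$ is a prefix of $W_{i+1}$.
\end{enumerate}
If $i$ is free, then the deletions can all be made outside $W_i$, and so $w=pW_iq$ with $|p|=s_i$. Replacing $W_i$ by any $W'\in C_i$ gives another selection, and this spells $pW'q\equiv w$. We call such a replacement a \textit{move at $i$}.

\begin{lemma}\label{lem-connected}
All of the words spelt by $F$ are equivalent.
\end{lemma}
\begin{proof}
We claim that if $i$ satisfies (a), then $i$ can be made free by moves at indices greater than $i$. We use downward induction on $i$. If (b) holds, there is nothing to do. Otherwise $i<k$ and, by~\eqref{eq-select}, $a_i$ is a suffix of $W_i$. So $i+1$ satisfies (a), and by induction it can be made free by moves at indices greater than $i+1$. A move at $i+1$ then replaces $W_{i+1}$ by a word with prefix $a_i$, after which $i$ is free.

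For each $i$, fix $U_i\in C_i$ with suffix $a_i$. The index $1$ satisfies (a), so we can make it free and replace $W_1$ by $U_1$. Now $2$ satisfies (a), so we can replace the second entry by $U_2$ without changing the first, and so on. Hence every selection can be taken to $(U_1,\ldots,U_k)$ by moves.
\end{proof}

\begin{lemma}\label{lem-order}
If $\sigma'$ is a selection of $F$ and $\sigma<\sigma'$, then $\word(\sigma)<\word(\sigma')$.
\end{lemma}
\begin{proof}
Let $\sigma'=(W_1',\ldots,W_k')$, and let $i$ be the first index with $W_i\neq W_i'$. Let $j$ be the length of the longest common prefix of $W_i$ and $W_i'$. This prefix is a piece, and so contains neither core. Thus $j<|X_WY_W|$ for both $W=W_i$ and $W=W_i'$. In particular, $W_i[j]$ and $W_i'[j]$ exist, $W_i[j]<W_i'[j]$, and neither letter is deleted as part of a suffix.

In both selections, delete each $a_h$ from the end of the $h$-th entry whenever this is possible. Then, for $h<i$, the word $a_h$ is deleted from the same place in both. If $a_{i-1}$ is deleted from $W_i$ and $W_i'$, then it is a common prefix of them, and so $|a_{i-1}|\leq j$. Hence $\word(\sigma)$ and $\word(\sigma')$ have a common prefix of length $s_i+j$, followed by $W_i[j]$ and $W_i'[j]$, respectively.
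\end{proof}

The next lemma is the main step. It shows that a special placement that is not already accounted for can be inserted into the frame.

\begin{lemma}\label{lem-maximal}
If $F$ is maximal, then every special placement in $w$ is one of $c_1,\ldots,c_k$.
\end{lemma}
\begin{proof}
Suppose not. Among the other special placements choose $d$, and two chains showing that $d$ is special, so that the total number of links is as small as possible. Let $i\in\{0,\ldots,k\}$ be the number of $c_1,\ldots,c_k$ that precede $d$. We first show that:
\begin{enumerate}
\item[(L)] $d$ is left complete, or $i\geq1$ and $c_i\rhd d$;
\item[(R)] $d$ is right complete, or $i<k$ and $d\lhd c_{i+1}$.
\end{enumerate}
If $d$ is not left complete, then its left chain ends with a link $c\rhd d$. The placement $c$ is left supported and right complete, so it is special, with fewer links than $d$. Hence $c=c_h$ for some $h\leq i$. Suppose that $h<i$. Since $c_h$ is right complete, $a_h$ is a prefix of $W_{h+1}$ by Lemma~\ref{lem-complete}. So $y(c_{h+1})\geq s_{h+1}+|a_h|\geq e_h$. As $c_{h+1}<d$, this contradicts Lemma~\ref{lem-link}(i). This proves (L), and (R) is symmetric.

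Next we show that $a_i=\eps$. If not, then $1\leq i<k$ and $g_i=\eps$, and by symmetry we may assume that $a_i$ is a suffix of $W_i$. Then $c_{i+1}$ is left complete, and $c_i$ agrees with $w$ on $[y(c_i),s_{i+1})$. By (R) and Lemma~\ref{lem-link}(ii), either $e(d)\leq s_{i+1}$ or $d\lhd c_{i+1}$. In both cases $z(d)\leq s_{i+1}$. So $c_i$ agrees with $w$ on $[y(d),z(d))$, contradicting Lemma~\ref{lem-place}(i).

Since $a_i=\eps$, the placement $c_i$ is right complete if $i\geq1$, and $c_{i+1}$ is left complete if $i<k$. Also $g_i=w[e_i,s_{i+1})$, where we put $e_0=0$ and $s_{k+1}=|w|$. By (L) and Lemma~\ref{lem-link}(ii), there are two possibilities on the left of $d$.
\begin{itemize}
\item The placement $d$ is left complete and $s(d)\geq e_i$. In this case put $a=\eps$.
\item We have $c_i\rhd d$. In this case let $a$ be the prefix of $W_d$ of length $e_i-s(d)$. It is an overlap, and a suffix of a word in $C_i$.
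\end{itemize}
Define a suffix $b$ of $W_d$ symmetrically. Then $W_d=atb$, where
\[
t=w\bigl[\max\{s(d),e_i\},\ \min\{e(d),s_{i+1}\}\bigr).
\]
Correspondingly $g_i=g'tg''$, where $g'=\eps$ if $a\neq\eps$, and $g''=\eps$ if $b\neq\eps$.

Insert the class of $W_d$ into $F$ after the first $i$ classes, and replace the pair $(a_i,g_i)$ by the two pairs $(a,g')$ and $(b,g'')$. The result is a frame $F'$ of length $k+1$. Inserting $W_d$ into any selection of $F$ gives a selection of $F'$, because $a$ is a prefix and $b$ is a suffix of $W_d$. Deleting $a$ and $b$ from $W_d$ leaves $g'tg''=g_i$, and so the two selections spell the same word. This contradicts the maximality of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-frame}]
Let $F$ be a maximal frame, and let $\sigma$ be a selection of $F$ spelling $w$. By Lemmas~\ref{lem-complete} and~\ref{lem-maximal}, the placements $c_i=(W_i,s_i)$ of $\sigma$ are precisely the special placements in $w$. They determine $F$, as follows. If $k=0$, then $g_0=w$. Otherwise $C_i$ is the class of $W_i$, $g_0=w[0,s_1)$, and $g_k=w[e_k,|w|)$. For $1\leq i<k$, it follows from~\eqref{eq-select}, \eqref{eq-pos}, and Lemma~\ref{lem-complete} that
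\begin{equation}\label{eq-read}
(a_i,g_i)=
\begin{cases}
\bigl(\eps,\ w[e_i,s_{i+1})\bigr) & \text{if } e_i\leq s_{i+1},\\
\bigl(W_{i+1}[0,e_i-s_{i+1}),\ \eps\bigr) & \text{if } e_i>s_{i+1}\text{ and $c_i$ is right complete},\\
\bigl(W_i[s_{i+1}-s_i,|W_i|),\ \eps\bigr) & \text{otherwise}.
\end{cases}
\end{equation}
This proves (i).

Every word spelt by $F$ is equivalent to $w$, by Lemma~\ref{lem-connected}. Conversely, suppose that a selection $\tau$ of $F$ spells $u$, and that $u'$ is obtained from $u$ by applying one relation. The factor that is replaced is a left and right complete placement in $u$, and so it is special. By Lemma~\ref{lem-maximal} it is the $i$-th placement of $\tau$, for some $i$, and by Lemma~\ref{lem-complete} the index $i$ is free. So a move at $i$ gives a selection spelling $u'$. Hence $F$ spells every word equivalent to $w$, and (ii) follows from Lemma~\ref{lem-order}. Part (iii) follows from (i) and (ii).
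\end{proof}

For any selection of $F(w)$ we have
\begin{equation}\label{eq-length}
|\word(W_1,\ldots,W_k)|=\sum_i|g_i|-\sum_i|a_i|+\sum_i|W_i|,
\end{equation}
and only the last sum depends on the selection. So if $u\equiv w$, then $|u|-|w|\leq(\delta-1)k\leq(\delta-1)|w|$. This gives the following corollary, whose counterpart for $C(3)$ presentations is due to Remmers; see~\cite[Theorem 5.2.14]{higgins}.

\begin{cor}\label{cor-length}
If $u\equiv w$, then $|u|\leq\delta|w|$. In particular, $\min w$ exists.
\end{cor}

\section{A linear time algorithm for the uniform word problem}\label{sec-wp}

In this section we compute $F(w)$. The overlaps in $F(w)$ need not be factors of $w$, and their total length can be much greater than $|w|$. So we never write them out, but refer to relation words, classes, and overlaps by integer \textit{names} of size $O(N)$.

We use the following data. For a relation word $W$ and $0\leq j\leq|W|$, let $\pre(W,j)$ be the name of the prefix of $W$ of length $j$ if this is an overlap, and leave it undefined otherwise. Define $\suf(W,j)$ similarly for suffixes. For a class $C$ and an overlap $a$, let $\least(C,a)$ be the lexicographically least word in $C$ with prefix $a$, if there is one. Let $E$ be the set of pairs $(C,a)$ such that the overlap $a$ is a suffix of a word in $C$. A \textit{look-up} is an evaluation of $\least$, or a test for membership of $E$.

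\begin{prop}\label{prop-pre}
In $O(N)$ time we can decide whether $\PP$ satisfies $C^-(4)$ and, if it does, compute the complement classes, the lengths $|X_W|$ and $|Z_W|$, the arrays $\pre$ and $\suf$, and lists of the entries of $\least$ and $E$. After this, any batch of $q$ look-ups can be performed in $O(N+q)$ time.
\end{prop}
\begin{proof}
If a relation word is empty, then $C^-(4)$ fails. Otherwise, sort the relation words using (T1), remove duplicates, and name each word by its rank. The classes are found by a graph search.

Build the generalized suffix tree of the distinct relation words using (T2). The depth of the parent of the leaf $(W,j)$ is the length of the longest piece that is a prefix of $W[j,|W|)$. So the suffix of $W$ of length $j$ is a piece if and only if the parent of $(W,|W|-j)$ has depth $j$. Mark the nodes that arise in this way. The overlaps are the labels of the marked nodes that are ancestors of a leaf of the form $(W,0)$, and we use these nodes as their names. The path from $(W,0)$ to the root has $O(|W|)$ nodes. Following these paths therefore gives $\pre$, and then $\suf$, $|X_W|$, and $|Z_W|$, in $O(N)$ time in total. By Lemma~\ref{lem-core}, $C^-(4)$ holds if and only if, for every $W$, the depth of the parent of $(W,|X_W|)$ is less than $|W|-|X_W|-|Z_W|$.

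The arrays $\pre$ and $\suf$ have $O(N)$ entries. List the triples $(C,a,W)$ such that $W\in C$ and $a$ is an entry $\pre(W,j)$, and radix sort them. The first triple for each pair $(C,a)$ gives $\least(C,a)$. The set $E$ is obtained in the same way from $\suf$. To perform a batch of look-ups, radix sort the queries together with the entries, and scan the sorted list.
\end{proof}

\begin{algorithm}[H]
\caption{- \textbf{Frame}($w$)}\label{alg-frame}
\textbf{Input:} A word $w\in A^*$.\\
\textbf{Output:} The frame $F(w)$.
\begin{algorithmic}[1]
\STATE list the placements in $w$ in increasing order
\STATE find $l(c)$ and $r(c)$ for every placement $c$, by comparing letters outwards from its core
\STATE for every right complete $c$, test whether $c\rhd d$, where $d$ is the first placement with $y(d)\geq e(c)$
\STATE for every left complete $d$, test whether $c\lhd d$, where $c$ is the last placement with $z(c)\leq s(d)$
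\STATE mark the left supported placements from left to right, and the right supported ones from right to left
\RETURN the frame obtained from the placements with both marks, as in~\eqref{eq-read}
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop-frame}
\textbf{Frame}$(w)$ returns $F(w)$ in $O(N+|w|)$ time. Here the classes and overlaps are given by their names, and the words $g_i$ are given as intervals of $w$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-link}(i), lines 3 and 4 find all of the links. So line 5 identifies the special placements, and the output is correct by Theorem~\ref{thm-frame}(i). We bound the time for each line.

For line 1, build the generalized suffix tree of $w$ and the distinct relation words. For each relation word $W$, climb from the leaf $(W,|X_W|)$ to its highest ancestor of depth at least $|Y_W|$. This takes $O(|W|)$ steps. Since $Y_W$ has only one occurrence in the relation words, the other leaves below this ancestor are the positions in $w$ at which $Y_W$ begins. They can be listed in time proportional to their number. There are at most $|w|$ placements altogether, and storing each $c$ in cell $y(c)$ of an array puts them in order.

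In line 2, finding $r(c)$ takes at most $r(c)-z(c)+1$ comparisons. If $d$ is the next placement after $c$, then this is at most $z(d)-z(c)$, by Lemma~\ref{lem-place}(ii). For the last placement it is at most $|w|-z(c)+1$. The sum telescopes, and is at most $|w|$. By symmetry, line 2 makes at most $2|w|$ comparisons in all.

For lines 3 and 4, two scans of $w$ find, for every $p$, the first placement with $y(d)\geq p$ and the last with $z(c)\leq p$, where these exist. To test whether $c\rhd d$ we check the inequalities in the definition, read $a=\pre(W_d,e(c)-s(d))$, and look up whether $(C,a)\in E$, where $C$ is the class of $W_c$. The test for $c\lhd d$ uses $\suf$ and $\least$ instead. There are at most $2|w|$ look-ups, and none depends on the result of another. So they form one batch.

Each pass in line 5 follows at most one link from each placement. In line 6, the name of each $a_i$ is an entry of $\pre$ or $\suf$. So both lines take $O(|w|)$ time.
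\end{proof}

\begin{thm}\label{thm-wp}
Given a presentation $\PP$ of size $N$ and words $u$ and $v$, we can decide whether $\PP$ satisfies $C^-(4)$ and, if it does, whether $u\equiv v$, in time
\[
O\bigl(N+\min\{|u|+|v|,\ \delta|u|,\ \delta|v|\}\bigr).
\]
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop-pre}. If $|v|>\delta|u|$ or $|u|>\delta|v|$, then $u\not\equiv v$ by Corollary~\ref{cor-length}. Otherwise $|u|+|v|\leq(\delta+1)\min\{|u|,|v|\}$, and it suffices to finish in $O(N+|u|+|v|)$ time. Compute $F(u)$ and $F(v)$, and compare them, using names for the classes and overlaps, and letters for the words $g_i$. The answer is given by Theorem~\ref{thm-frame}(iii).
\end{proof}

\begin{ex}\label{ex-lower}
For $\delta\geq2$, the presentation $\langle\la,\lb,\lc,\ld\mid\lc=\la\lb^{\delta-1}\rangle$ satisfies $C(4)$. The words $u=\lc^n$ and $v=(\la\lb^{\delta-1})^j\lc^{n-j}$ are equivalent for $0\leq j\leq n$. They cease to be equivalent if any one letter is changed to $\ld$, and so a correct algorithm must read every letter of both. Thus the term $|u|+|v|$ in Theorem~\ref{thm-wp} is needed throughout the range $|u|\leq|v|\leq\delta|u|$. Also, if $\la<\lc$, then $\min u=(\la\lb^{\delta-1})^n$ has length $\delta|u|$. So a time bound for lexicographic normal forms must include the length of the output.
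\end{ex}

\section{A linear time normal form algorithm}\label{sec-nf}

In this section we state the normal form algorithm, prove that its output is equivalent to its input and is lexicographically least, and then bound the time and the space that it uses.

\subsection{Statement of the algorithm}

Once the frame is known, the normal form is found by a greedy choice from left to right. Each relation word is taken to be as small as~\eqref{eq-select} permits, given the previous one.

\begin{algorithm}[H]
\caption{- \textbf{NormalForm}($w$)}\label{alg-nf}
\textbf{Input:} A word $w\in A^*$.\\
\textbf{Output:} The word $\min w$.
\begin{algorithmic}[1]
\STATE compute \textbf{Frame}$(w)$, with classes $C_1,\ldots,C_k$ and overlaps $a_1,\ldots,a_{k-1}$
\FOR{$i=1,\ldots,k$}
  \IF{$i=1$ or $a_{i-1}$ is a suffix of $V_{i-1}$}
    \STATE $V_i\gets\least(C_i,\eps)$
  \ELSE
    \STATE $V_i\gets\least(C_i,a_{i-1})$
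  \ENDIF
\ENDFOR
\RETURN $\word(V_1,\ldots,V_k)$
\end{algorithmic}
\end{algorithm}

\subsection{Equivalence and minimality}

\begin{prop}\label{prop-correct}
\textbf{NormalForm}$(w)$ returns $\min w$.
\end{prop}
\begin{proof}
The word in line 6 exists by the definition of a frame. For each $i>1$, either $a_{i-1}$ is a suffix of $V_{i-1}$ or it is a prefix of $V_i$. So $(V_1,\ldots,V_k)$ is a selection of $F(w)$, and the output is equivalent to $w$.

Let $(W_1,\ldots,W_k)$ be any other selection, and let $i$ be the first index with $W_i\neq V_i$. If the condition in line 3 holds for $i$, then $V_i$ is the least word in $C_i$. If not, then $a_{i-1}$ is not a suffix of $W_{i-1}=V_{i-1}$. So $W_i$ has prefix $a_{i-1}$, and $V_i$ is the least word in $C_i$ with this prefix. In both cases $V_i<W_i$. Hence $(V_1,\ldots,V_k)$ is the least selection, and it spells $\min w$ by Theorem~\ref{thm-frame}(ii).
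\end{proof}

\subsection{Complexity}

\begin{thm}\label{thm-main}
There is a deterministic algorithm that, given a presentation $\PP$ of size $N$ and a word $w$, decides whether $\PP$ satisfies $C^-(4)$ and, if it does, returns $\min w$, in $O(N+|w|+|\min w|)$ time. A list of at most $2|w|+1$ factors of $w$ and of relation words, whose product is $\min w$, is found in $O(N+|w|)$ time. The implied constants are absolute.
\end{thm}
\begin{proof}
By Propositions~\ref{prop-pre} and~\ref{prop-frame}, the test and line 1 take $O(N+|w|)$ time. Before the loop begins, look up $\least(C_i,\eps)$ and $\least(C_i,a_{i-1})$ for all $i$, in one batch of $2k\leq2|w|$ queries. The condition in line 3 is tested by comparing the name of $a_{i-1}$ with $\suf(V_{i-1},|a_{i-1}|)$. So each iteration takes constant time. By Proposition~\ref{prop-correct}, $\min w$ is the product of the $k+1$ words $g_i$ and one factor of each $V_i$. Writing it out takes $O(|w|+|\min w|)$ time.
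\end{proof}

For a fixed presentation the time is $O(|w|)$, by Corollary~\ref{cor-length}. When many short words are to be processed, the term $N$ need only be paid once.

\begin{cor}
After randomized preprocessing of $\PP$ in expected $O(N)$ time, the normal form of any word $w$ can be computed in $O(|w|+|\min w|)$ time in the worst case, with an absolute implied constant.
\end{cor}
\begin{proof}
A dictionary with $O(N)$ keys and constant worst-case query time can be built in expected $O(N)$ time~\cite{FKS}. Store $\least$ and $E$ in such dictionaries, and also the edges of the Aho--Corasick automaton~\cite{AC} for the set of cores. This automaton is built with $O(N)$ further operations, and finds the at most $|w|$ placements in $w$ in $O(|w|)$ time. Line 1 of \textbf{Frame} and the look-ups were the only steps whose cost involved $N$.
\end{proof}

\subsection{Working space}

In this subsection the input is read-only, and the output is write-only and is produced from left to right. As stated, Algorithm~\ref{alg-nf} stores every placement. For $C(4)$ presentations this can be avoided, because links can only join nearest neighbours of the appropriate kind.

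\begin{lemma}\label{lem-c4}
Suppose that $\PP$ satisfies $C(4)$. If $c\lhd d$, then $d$ is the first left complete placement after $c$. If $c\rhd d$, then $c$ is the last right complete placement before $d$.
\end{lemma}
\begin{proof}
Suppose that $c\lhd d$ and $c<d'<d$, where $d'$ is left complete and $W_{d'}=XYZ$. By Lemma~\ref{lem-place}(ii), $[s(d'),z(d'))\subseteq[y(c),z(d))$. Now $c$ agrees with $w$ on $[y(c),s(d))$, and $d$ agrees with $w$ on $[s(d),z(d))$. So $XY=w[s(d'),z(d'))$ is a product of two pieces, by Lemma~\ref{lem-place}(i). Then $W_{d'}$ is a product of three pieces, contradicting $C(4)$. The second statement is symmetric.
\end{proof}

\begin{thm}\label{thm-space}
Given a $C(4)$ presentation of size $N$ and a word $w$, we can compute $\min w$ deterministically in $O(N+|w|+|\min w|)$ time using $O(N)$ words of working memory.
\end{thm}
\begin{proof}
If $c$ and $d$ are linked, then $0<y(d)-y(c)<2\delta$. So $l(c)$, $r(c)$, and the links involving $c$ depend only on the letters within distance $3\delta$ of $y(c)$. Divide $w$ into blocks of length at most $N$, all but the last of length exactly $N$. Apply lines 1--4 of \textbf{Frame} to one block at a time, extended by up to $3\delta\leq3N$ letters on each side, and keep the data for those placements $c$ with $y(c)$ in the block. This gives a procedure, which we call a \textit{reader}, that produces the placements in $w$ in increasing order, with their links. It takes $O(N+|w|)$ time in total, and $O(N)$ space.

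We use two readers. Let $c$ be the current placement of the first. By Lemma~\ref{lem-c4}, we can tell whether $c$ is left supported if we remember whether the last right complete placement before $c$ was left supported.

Call a placement \textit{pending} if it is not right complete and is the left-hand term of a link $\lhd$. A placement that is not pending is right supported if and only if it is right complete. By Lemma~\ref{lem-c4}, a pending placement is right supported if and only if the next left complete placement is right supported. So, by induction, if $c$ is pending, then $c$ is right supported if and only if the first left complete placement after $c$ that is not pending is right complete. Whenever $c$ is pending, we advance the second reader to that placement. This reader never has to move back.

We have now produced the special placements, and hence by~\eqref{eq-read} the terms of $F(w)$, from left to right. Collect $N$ terms at a time, perform their look-ups as one batch in $O(N)$ time, and continue the loop of Algorithm~\ref{alg-nf}. The surviving part of $V_i$ is output as soon as $a_i$ is known, and $g_i$ is copied from the input. There are at most $1+|w|/N$ batches.
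\end{proof}

If time is not a concern, then logarithmic space is enough, under the weaker hypothesis.

\begin{prop}
Given a $C^-(4)$ presentation and a word $w$, we can compute $\min w$ using $O(\log(N+|w|))$ bits of working memory. The uniform word problems for $C(4)$ and for $C^-(4)$ presentations are complete for deterministic logarithmic space under $\mathrm{NC}^1$ reductions.
\end{prop}
\begin{proof}
Pieces, overlaps, cores, and placements can be recognised with a bounded number of counters. Connectivity in undirected graphs can be decided in logarithmic space~\cite{reingold}, and hence so can the complement relation, the links, and the values of $\least$. By Lemma~\ref{lem-link}(i), a chain of links is determined by its direction, its length, and the placement from which it starts. So we can test whether a placement is special by following the chain from each left or right complete placement in turn. The loop of Algorithm~\ref{alg-nf} needs to remember only the previous placement and the previous choice. The word problem is solved by comparing two normal forms letter by letter.

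For hardness, regard the vertices of a graph as generators and its edges as relations. There are no non-empty pieces, and so $C(4)$ holds. Two generators are equivalent if and only if they are joined by a path, and this question is hard for logarithmic space under $\mathrm{NC}^1$ reductions~\cite{CM}.
\end{proof}

\section{Short-lex normal forms}\label{sec-shortlex}

Example~\ref{ex-lower} shows that $\min w$ can be much longer than $w$. In this section we compute the short-lex least word equivalent to $w$, which is never longer than $w$. The length of a relation word now matters to both of its neighbours, and so we need a look-up that constrains both ends. For a class $C$ and overlaps $a$ and $b$, let $\short(C,a,b)$ be the short-lex least word in $C$ with prefix $a$ and suffix $b$, if there is one.

\begin{lemma}\label{lem-short}
Any batch of $q$ values of $\short$ can be computed in $O(N+q)$ time.
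\end{lemma}
\begin{proof}
Using (T1), find the short-lex rank of every relation word $W$, and also the rank $\rho(W)$ of its reversal in the lexicographic order of the reversed relation words. For each overlap $b$, the numbers $\rho(W)$ such that $W$ has suffix $b$ form an interval $I_b$. One scan of $\suf$ finds the endpoints of all these intervals.

There are $O(N)$ triples $(C,a,\rho(W))$ such that $W\in C$ and the overlap $a$ is a prefix of $W$. Let $L$ be the sorted list of them. The words in $C$ with prefix $a$ and suffix $b$ correspond to the triples lying between $(C,a,\min I_b)$ and $(C,a,\max I_b)$ inclusive, and these form a range in $L$. We locate the ranges for all of the queries by radix sorting their $2q$ endpoints together with $L$. The word of least short-lex rank in each non-empty range is then given by (T3).
\end{proof}

\begin{thm}\label{thm-shortlex}
Given a $C^-(4)$ presentation of size $N$ and a word $w$, the short-lex least word equivalent to $w$ can be computed deterministically in $O(N+|w|)$ time.
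\end{thm}
\begin{proof}
Compute $F(w)$. By Theorem~\ref{thm-frame}(ii) and~\eqref{eq-length}, we must find the least selection among those that minimise $\sum_i|W_i|$.

For $W\in C_i$, put $p_i(W)=\eps$ if $a_i$ is a suffix of $W$, and $p_i(W)=a_i$ otherwise. Then~\eqref{eq-select} says that $W_{i+1}$ has prefix $p_i(W_i)$. Put $m_{k+1}(\eps)=0$. For $i=k,\ldots,1$ and $p\in\{\eps,a_{i-1}\}$, define
\[
\cost_i(W)=|W|+m_{i+1}(p_i(W)),\qquad
m_i(p)=\min\{\cost_i(W): W\in C_i\text{ has prefix }p\},
\]
and let $B_i(p)$ be the lexicographically least word attaining this minimum. By induction, $m_i(p)$ is the least value of $|W_i|+\cdots+|W_k|$ over all $(W_i,\ldots,W_k)\in C_i\times\cdots\times C_k$ that satisfy~\eqref{eq-select} and in which $W_i$ has prefix $p$. So the required selection is given by $V_1=B_1(\eps)$ and $V_{i+1}=B_{i+1}(p_i(V_i))$.

We claim that $W=B_i(p)$ is either $\short(C_i,p,\eps)$ or $\short(C_i,p,a_i)$. Put $b=a_i$ if $a_i$ is a suffix of $W$, and $b=\eps$ otherwise, and let $M=\short(C_i,p,b)$. Then $|M|\leq|W|$. Also $m_{i+1}(p_i(M))\leq m_{i+1}(p_i(W))$. Indeed, in the first case both sides equal $m_{i+1}(\eps)$, and in the second this follows from $m_{i+1}(\eps)\leq m_{i+1}(a_i)$. Since $W$ minimises $\cost_i$, both inequalities are equalities. So $M$ also minimises $\cost_i$, and $M\leq W$ lexicographically because $|M|=|W|$. Hence $M=W$, as claimed.

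The $4k\leq4|w|$ values of $\short$ that are needed depend only on the frame, so Lemma~\ref{lem-short} supplies them in $O(N+|w|)$ time. Each $m_i(p)$ and $B_i(p)$ then takes constant time to find, and the output has length at most $|w|$.
\end{proof}

We finish by working through the algorithms for a presentation that is also used as an example in~\cite{MT}.

\begin{ex}
Let $\PP=\langle\la,\lb,\lc,\ld\mid\la\lb^3\la=\lc\ld\lc\rangle$, with the letters in alphabetical order, and put $P=\la\lb^3\la$ and $Q=\lc\ld\lc$. The non-empty overlaps are $\la$ and $\lc$, and the cores are $\lb^3$ and $\ld$. Let $w=\lc\ld\la\lb^3\la\lb^3\la\ld$. There are four placements in $w$:
\[
\begin{array}{c|cccccc}
 & s & l & y & z & r & e\\ \hline
(Q,0) & 0&0&1&2&2&3\\
(P,2) & 2&2&3&6&7&7\\
(P,6) & 6&6&7&10&11&11\\
(Q,10) & 10&11&11&12&12&13
\end{array}
\]
The second and third are left and right complete. The first is left complete and $(Q,0)\lhd(P,2)$, so it is special too. The last is left supported, since $(P,6)\rhd(Q,10)$, but it is not right supported. So $F(w)$ has length $3$, each of its classes is $\{P,Q\}$, and
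\[
a_1=\lc,\qquad a_2=\la,\qquad g_0=g_1=g_2=\eps,\qquad g_3=\ld.
\]
Condition~\eqref{eq-select} says that $Q\in\{W_1,W_2\}$ and $P\in\{W_2,W_3\}$. Hence the selections, in increasing order, are $(P,Q,P)$, $(Q,P,P)$, $(Q,P,Q)$, and $(Q,Q,P)$. They spell the four words equivalent to $w$, namely
\[
\la\lb^3\la\ld\lc\lb^3\la\ld,\qquad
\lc\ld\la\lb^3\la\lb^3\la\ld,\qquad
\lc\ld\la\lb^3\lc\ld\lc\ld,\qquad
\lc\ld\lc\ld\lc\lb^3\la\ld.
\]
\textbf{NormalForm} begins with $V_1=P$. This does not end in $\lc$, and so $V_2=Q$. This in turn does not end in $\la$, and so $V_3=P$. The output is the first of the four words. The short-lex normal form is the third.
\end{ex}

\end{document}
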